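# Strong convergence, a sharp rate and Coulomb interactions for the conservative–dissipative JKO splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Duong and dos Reis introduced a splitting scheme for degenerate non-local Fokker–Planck equations. They proved weak convergence, without a rate, and asked whether singular interactions can be treated. We prove that the same scheme converges strongly in $L^1$, uniformly in time, for Sobolev drifts and for data of possibly infinite entropy. We extend this to kernels with a Coulomb singularity, including the unregularised three-dimensional Vlasov–Poisson–Fokker–Planck system on every finite time interval. For a class of smooth data we obtain the optimal error bound $O(h)$ in $L^1$.

## 1. Introduction

### 1.1 The scheme

On $[0,T]\times\mathbb R^d$ consider
$$\partial_t\rho+\operatorname{div}(\rho\, b[\rho])=L\rho,\qquad L\rho:=\operatorname{div}\big(A(\nabla\rho+\rho\nabla f)\big),\qquad \rho(0)=\rho_0. \tag{1.1}$$
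The matrix $A$ is constant, symmetric and positive semidefinite. It may be singular, or zero.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $\mathcal P$ be the set of probability densities with finite second moment. A *weak solution* is a narrowly continuous curve in $\mathcal P$ that starts at $\rho_0$ and satisfies (1.1) in distributions.

A vector field $\beta$ is *$\Lambda$-admissible* if $\beta\in W^{1,1}_{\rm loc}$, $\operatorname{div}\beta=0$ and $|\beta|\le\Lambda\langle x\rangle$. By [DL, Theorem III.1], such a field has a unique a.e. defined flow, which is a group of maps preserving Lebesgue measure.

Let $h=T/N\le1$, $t_n=nh$ and $A_h=A+hI$. Let $\mathcal W_h$ be the optimal transport cost for $(x-y)\cdot A_h^{-1}(x-y)$. Put
$$\mathcal F(\nu)=\int\nu(\log\nu+f),\qquad J\mu=\operatorname*{argmin}_{\nu\in\mathcal P}\Big\{\frac1{2h}\mathcal W_h(\mu,\nu)+\mathcal F(\nu)\Big\}.$$
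With $\Phi^n_s$ the flow of $b[\rho_h^n]$, the scheme of [ADR] is
$$\rho_h^0=\rho_0,\qquad \tilde\rho_h^{n+1}=(\Phi^n_h)_\#\rho_h^n,\qquad \rho_h^{n+1}=J\tilde\rho_h^{n+1}.$$
Its three interpolants are defined on $[t_n,t_{n+1})$ by
$$\rho_h(t)=\rho_h^{n+1},\qquad\tilde\rho_h(t)=\tilde\rho_h^{n+1},\qquad\rho_h^\dagger(t)=(\Phi^n_{t-t_n})_\#\rho_h^n,$$
and equal $\rho_h^N$ at $t=T$. The symbol $\rho_h^\bullet$ denotes any of them.

### 1.2 Previous results

The main theorem of Adams, Duong and dos Reis [ADR] builds on Carlier and Laborde [CL]. It assumes that:

- $f\in C^1$ is nonnegative and globally Lipschitz;
- every $b[\mu]$ is $\Lambda$-admissible, and $\int|b[\nu]-b[\mu]|^2\,d\nu\le CW_2^2(\mu,\nu)$;
- $\mathcal F(\rho_0)<\infty$.

It gives convergence of a subsequence to a weak solution, uniformly in time in $W_2$ and, for each $t$, weakly in $L^1$. (The statement says "in $L^1$"; the proof gives weak convergence.) Singular kernels are posed there as an open question.

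The closest other results concern related schemes.

- Park [Pa] proves narrow convergence of a splitting for the Vlasov–Fokker–Planck equation with Lipschitz forces.
- Brigati, Carlier, Dolbeault and Quattrocchi [BCDQ] prove strong subsequential convergence in space-time $L^1$, without a rate, for a kinetic JKO scheme. They allow nonlinear diffusion, but assume free transport and finite free energy. They combine translation invariance with the $L^1$ contraction principle of Jacobs, Kim and Tong [JKT].
- For Vlasov–Poisson–Fokker–Planck, the variational schemes in [HJ, ADR] use a regularised kernel. Numerical experiments with Poisson coupling appear in [LWL].
- For pure gradient flows ($b=0$, $A=I$), first-order estimates in $W_2$ are known under convexity assumptions [AGS, Chapter 4]. Convergence in strong norms is proved in [ST, Co, Li].

I know of no earlier rate for the scheme above, and of no convergence proof for it with a Coulomb kernel. I also know of no first-order $L^1$ estimate even for the classical JKO scheme.

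### 1.3 New results

The first theorem uses the following hypotheses.

**(F)** $f\in C^1$, $f\ge0$, $f(0)\le\Lambda$ and $|\nabla f|\le\Lambda\langle x\rangle$.

**(B1)** The fields $b[\mu]$ are $\Lambda$-admissible and depend measurably on $\mu$. If $W_2(\mu_j,\mu)\to0$ in $\mathcal P$, then $\int|b[\mu_j]-b[\mu]|\,\mu\to0$.

**(B2)** For each $R$, $\|\nabla b[\mu]\|_{L^1(B_R)}$ is bounded on $W_2$-compact subsets of $\mathcal P$.

Conditions (F) and (B1) are weaker than those of [ADR], where measurability is tacit. In particular they allow quadratic $f$. Condition (B2) asks that the Sobolev regularity be locally uniform in $\mu$. It holds when $b$ does not depend on $\mu$, and for the convolution drifts treated in [ADR].

**Theorem 1 (strong convergence).** Assume (F) and (B1), and let $\rho_0\in\mathcal P$ be arbitrary. Every sequence $h\to0$ has a subsequence along which $\rho_h^\bullet$ converges to a weak solution $\rho$, uniformly in time in $W_2$ and, for each $t$, weakly in $L^1$. If (B2) also holds, then $\rho\in C([0,T];L^1)$ and
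$$\sup_{t\in[0,T]}\int\langle x\rangle^2\,|\rho_h^\bullet(t)-\rho(t)|\,dx\longrightarrow0. \tag{1.2}$$
If $b$ does not depend on $\mu$, the whole family converges.

No ellipticity or hypoellipticity is assumed.

For singular interactions, let $\Pi:\mathbb R^d\to\mathbb R^k$ be the projection onto the first $k$ coordinates, where $1\le k\le d$.

**(K)** The potential $f\ge0$ is $C^2$ with bounded Hessian. The drift is
$$b[\mu]=b_0+\mathcal K\mu,\qquad\mathcal K\mu(x)=\int K(\Pi x-\Pi y)\,\mu(y)\,dy,$$
where $b_0$ is Lipschitz and $\operatorname{div}b_0=\operatorname{div}(K\circ\Pi)=0$. The kernel is $K=K_0+K_1$, with $K_0$ smooth on $\mathbb R^k\setminus\{0\}$ and homogeneous of degree $1-k$, and $K_1$ bounded and Lipschitz.

Fix $m>d+2$ and set $\omega=\langle x\rangle^{-m}$. Call a weak solution *$\omega$-bounded* if $\rho(t)\le C\omega$ on $[0,T]$.

**Theorem 2 (singular kernels).** Assume (K), and let $\rho_0\in\mathcal P$ satisfy $\rho_0\le C\omega$. Then the scheme is well defined for small $h$, and there is at most one $\omega$-bounded solution. If it exists, (1.2) holds for the whole family $h\to0$.

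This solution exists for small $T$. It exists for every $T$ in each of the following cases.

1. $K_0=0$.
2. $k=d$. This includes the planar vorticity equation with the Biot–Savart kernel and any $A$.
3. $m>12$ and (1.1) is the Vlasov–Poisson–Fokker–Planck system in $x=(z,v)\in\mathbb R^3\times\mathbb R^3$:
$$\partial_t\rho+v\cdot\nabla_z\rho+E\cdot\nabla_v\rho=\lambda\Delta_v\rho+\gamma\operatorname{div}_v(v\rho),\qquad E=\pm\frac{z}{4\pi|z|^3}*\int\rho\,dv.$$
Here $\lambda>0$, $\gamma\ge0$, $A=\operatorname{diag}(0,\lambda I)$ and $f=\gamma|v|^2/(2\lambda)$.

This answers the question of [ADR] for Coulomb singularities.

**Theorem 3 (rate).** Assume (K), and that $Db_0$ and $D^2f$ are bounded together with all their derivatives. Let $\rho$ be an $\omega$-bounded solution with $\rho_0\in C^4$. For small $h$:

**(a)** If $|D^j\rho_0|\le C\omega$ for $j\le4$, then $\sup_t\|\rho_h^\bullet(t)-\rho(t)\|_1\le Ch^{1/2}$.

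**(b)** If $|D^j\rho_0|\le C\rho_0^{1-j/4}\omega^{j/4}$ for $j\le4$, then
$$\sup_{t\in[0,T]}\|\rho_h^\bullet(t)-\rho(t)\|_1\le Ch.$$

The order in (b) is optimal.

Condition (b) holds for every finite sum of fourth powers of Schwartz functions. It therefore allows finite Gaussian mixtures and compactly supported data. If $A$ is invertible, all the proofs also work with $A_h=A$, which covers the classical JKO scheme.

**Method.** Both substeps are $L^1$ contractions, however degenerate $A_h$ is. Moreover, the inverse of $J$ is explicit on smooth positive densities. We can therefore argue by stability and consistency, in the spirit of Lax, Chernoff and Brezis–Pazy [BP]. The contraction property is due to [JKT]. The new ingredients are the comparison functions and the $L^1$ consistency estimates in Sections 4 and 6.

Below, $h$ is small and constants do not depend on $h$ or $n$. We write $L^*\varphi=A:D^2\varphi-A\nabla f\cdot\nabla\varphi$. The operators $L_h$ and $L_h^*$ have $A_h$ in place of $A$.

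## 2. One step of the scheme

Assume (F), and let $q(y)=\frac12y\cdot A_h^{-1}y$. Call $(\mu,\nu)$ a *step pair* if $\nu$ is positive and continuous, $\psi=q+h(\log\nu+f)$ is convex, and $S_\#\nu$ has density $\mu$, where
$$S=A_h\nabla\psi=\mathrm{id}+hA_h\nabla(\log\nu+f).$$
The mass may be infinite. A positive multiple of a step pair is a step pair.

**Lemma 2.1.** For $\mu\in\mathcal P$, the minimiser $\nu=J\mu$ exists and is unique, and $(\mu,\nu)$ is a step pair. The map $S$ is optimal from $\nu$ to $\mu$, and
$$(S-\mathrm{id})\,\nu=hA_h(\nabla\nu+\nu\nabla f). \tag{2.1}$$

*Proof.* Existence and uniqueness follow from the direct method and strict convexity, as in [JKO, Proposition 4.1]. That argument does not need $\mathcal F(\mu)<\infty$.

By Brenier's theorem, after a linear change of variables, the optimal map is $S=A_h\nabla\psi$ with $\psi$ convex. The measure $\nu$ is concentrated on the convex set $\Omega=\operatorname{int}\{\psi<\infty\}$. Comparing $\nu$ with $(\mathrm{id}+\varepsilon\eta)_\#\nu$, for $\eta\in C_c^\infty$, gives
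$$\frac1h\int A_h^{-1}(y-S)\cdot\eta\,\nu+\int(\nabla f\cdot\eta-\operatorname{div}\eta)\,\nu=0.$$
This is (2.1), and it shows that $\nu\in W^{1,1}(\mathbb R^d)$.

In $\Omega$, the function $\nu e^{f-(\psi-q)/h}$ has zero gradient. After adding a constant to $\psi$, we get $\nu=e^{(\psi-q)/h-f}\mathbf 1_\Omega$. Since $\psi$ has an affine minorant, on each ball $\min(\nu,c)=c\mathbf 1_\Omega$ for some $c>0$. Hence $\mathbf 1_\Omega\in W^{1,1}_{\rm loc}$, which forces $\Omega=\mathbb R^d$. ∎

The next lemma is the contraction principle of [JKT], extended to the whole space in [BCDQ]. We need unequal and infinite masses, so we give a direct proof. It is in the spirit of Aleksandrov's lemma as used in [Mc].

**Lemma 2.2.** If $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$ are step pairs and $\nu_1\in L^1$, then
$$\int(\nu_1-\nu_2)_+\le\int(\mu_1-\mu_2)_+.$$

*Proof.* Let $U=\{\nu_1>\nu_2\}=\{\psi_1>\psi_2\}$ and $V=\{A_hp:\psi_1^*(p)<\psi_2^*(p)\}$, where $*$ is the Legendre transform.

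If $y\in U$ and $p=\nabla\psi_1(y)$, then
$$\psi_1^*(p)=p\cdot y-\psi_1(y)<p\cdot y-\psi_2(y)\le\psi_2^*(p).$$
Hence $\nu_1(U)\le\mu_1(V)$.

If $p=\nabla\psi_2(y)$ and $A_hp\in V$, then
$$p\cdot y-\psi_1(y)\le\psi_1^*(p)<\psi_2^*(p)=p\cdot y-\psi_2(y),$$
so $y\in U$. Hence $\mu_2(V)\le\nu_2(U)\le\nu_1(U)<\infty$. Subtracting gives $\nu_1(U)-\nu_2(U)\le\mu_1(V)-\mu_2(V)$. ∎

**Lemma 2.3.** Let $\beta$ be admissible with flow $\Phi$, let $\mu\in L^1$, and put $\mu_s=(\Phi_s)_\#\mu$. If $g(s,x)$ is locally Lipschitz and $g(0)\in L^1$, then
$$\int(\mu_s-g(s))_+\le\int(\mu-g(0))_++\int_0^s\!\!\int_{\{\mu_r>g(r)\}}|\partial_rg+\beta\cdot\nabla g|\,dx\,dr.$$
The same holds with absolute values in place of positive parts, if the last integral is taken over all $x$.

*Proof.* We have $\mu_s\circ\Phi_s=\mu$. Differentiate $(\mu(x)-g(s,\Phi_sx))_+$, or the absolute value, in $s$. The chain rule holds a.e. because $\Phi_s$ preserves measure. Then integrate and change variables. ∎

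## 3. Compactness

Given $\Lambda$-admissible fields $\beta_h^n$, the *frozen scheme* uses them in place of $b[\rho_h^n]$. Write $\beta_h(t)=\beta_h^n$ on $[t_n,t_{n+1})$. By Section 2, two frozen schemes with the same fields satisfy
$$\|\rho_h^\bullet(t)-\mu_h^\bullet(t)\|_1\le\|\rho_0-\mu_0\|_1. \tag{3.1}$$

**Proposition 3.1.** Assume (F), and consider frozen schemes starting from $\rho_0\in\mathcal P$.

**(a)** The densities $\rho_h^\bullet(t)$ are equi-integrable. Their second moments are bounded and uniformly integrable.

**(b)** Along a subsequence, the three interpolants converge to the same continuous curve $\rho$ in $\mathcal P$, uniformly in $W_2$ and, for each $t$, weakly in $L^1$.

**(c)** Suppose that $|\beta(t,x)|\le\Lambda\langle x\rangle$ and that, along this subsequence,
$$\int_0^T\!\!\int|\beta_h-\beta|\,\rho\to0. \tag{3.2}$$
Then $\rho$ solves $\mathcal R\rho:=\partial_t\rho+\operatorname{div}(\beta\rho)-L\rho=0$, and
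$$\int_0^T\!\!\int\langle x\rangle|\beta_h-\beta|\,\rho_h^\dagger\to0. \tag{3.3}$$

*Proof. Moments.* For $R\ge0$ let $\chi_R=\langle x\rangle^4/(\langle x\rangle^2+R)$. This function is convex, and
$$\langle x\rangle|\nabla\chi_R|+|D^2\chi_R|\le C\chi_R$$
uniformly in $R$. Transport for a time $s$ therefore multiplies its integral by at most $e^{Cs}$. For $\nu=J\mu$, convexity and (2.1) give
$$\int\chi_R\,\mu=\int\chi_R(S)\,\nu\ge\int(\chi_R-hL_h^*\chi_R)\,\nu\ge(1-Ch)\int\chi_R\,\nu.$$
Thus $\int\chi_R\rho_h^\bullet(t)\le C\int\chi_R\rho_0$. Taking $R=0$ bounds the second moments. Letting $R\to\infty$ gives their uniform integrability, because $\chi_R\ge\langle x\rangle^2/2$ where $\langle x\rangle^2\ge R$.

*Bounded data.* Let $\mu_0\in\mathcal P$ be bounded with compact support, and run the same frozen scheme from $\mu_0$. A transport step preserves entropy and changes $\int f\mu$ by at most $Ch$. Minimality then gives
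$$\frac1{2h}\mathcal W_h(\tilde\mu_h^{n+1},\mu_h^{n+1})+\mathcal F(\mu_h^{n+1})\le\mathcal F(\mu_h^n)+Ch.$$
The moment bound gives a lower bound for $\mathcal F$. With $S_n$ the optimal map from $\mu_h^n$ to $\tilde\mu_h^n$, we obtain
$$\mathcal F(\mu_h^n)\le C,\qquad\sum_{n=1}^N\int|S_n-\mathrm{id}|^2\mu_h^n\le Ch. \tag{3.4}$$
Here $C$ depends only on $\Lambda,A,T,\mu_0$. The entropy and moment bounds make $\mu_h^\bullet$ equi-integrable.

For $\varphi\in C_c^\infty(\mathbb R^d)$, Taylor's formula and (2.1) give
$$\int\varphi\,(\mu_h^n-\tilde\mu_h^n)=h\int(L_h^*\varphi)\,\mu_h^n+O\Big(\int|S_n-\mathrm{id}|^2\mu_h^n\Big).$$
Add the transport steps and use (3.4). Uniformly in $t$,
$$\int\varphi\,\mu_h^\bullet(t)=\int\varphi\,\mu_0+\int_0^t\!\!\int\big(\beta_h\cdot\nabla\varphi\;\mu_h^\dagger+(L^*\varphi)\,\mu_h\big)+o(1). \tag{3.5}$$

*General data.* Let $\mu_0\to\rho_0$ in $L^1$. By (3.1), equi-integrability and (3.5) carry over to $\rho_h^\bullet$. This proves (a).

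Up to $o(1)$, the right side of (3.5) is equi-Lipschitz in $t$ and is the same for the three interpolants. Apply Arzelà–Ascoli to a countable family of $\varphi$ dense in $C_0(\mathbb R^d)$. By (a), all the measures lie in one $W_2$-compact set, on which this family generates the topology. Together with the Dunford–Pettis theorem, this proves (b).

To prove (3.3), by (a) we may restrict $x$ to a ball, where the fields are bounded. The integral of $\rho_h^\dagger$ over $\{\rho=0\}$ tends to zero by weak convergence. On $\{\rho>0\}$, (3.2) gives $\beta_h\to\beta$ in measure, and $\rho_h^\dagger$ is equi-integrable. This proves (3.3). We can now pass to the limit in (3.5), which gives $\mathcal R\rho=0$. ∎

## 4. Strong convergence

In Lemma 4.1 and Proposition 4.2, we assume (F) and
$$\beta\in L^1(0,T;W^{1,1}_{\rm loc}),\qquad\operatorname{div}\beta=0,\qquad|\beta|\le\Lambda\langle x\rangle. \tag{4.1}$$

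**Lemma 4.1.** Given $\rho_0\in\mathcal P$ and $\varepsilon>0$, there are $0\le w\in C_c^\infty([0,T]\times\mathbb R^d)$ and $c>0$ such that $\sigma=e^{-f}(w+ce^{-\langle x\rangle})$ satisfies
$$\|\sigma(0)-\rho_0\|_1+\|\mathcal R\sigma\|_{L^1_{t,x}}\le\varepsilon.$$

*Proof.* We use the identity
$$e^f\mathcal R(e^{-f}v)=\partial_tv+\operatorname{div}(\beta v)-\operatorname{div}(A\nabla v)+\nabla f\cdot A\nabla v-(\beta\cdot\nabla f)v. \tag{4.2}$$
It shows that $\mathcal R(e^{-f-\langle x\rangle})$ is integrable. So it suffices to obtain the estimate with $c=0$ and then take $c$ small. By density we may assume that $\rho_0$ is bounded with compact support.

*Step 1: a bounded solution.* Take $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$. For $R\ge1$ put $\zeta_R=\zeta(\cdot/R)$ and $f_R=\zeta_{2R}f$. Then $f_R$ satisfies (F) with a constant independent of $R$.

Run the frozen scheme $\mu_h$ from $\rho_0$, with potential $f_R$ and fields $h^{-1}\int_{t_n}^{t_{n+1}}\beta\,dt$. These fields converge to $\beta$ in $L^1_{\rm loc}$, so (3.2) holds. By Proposition 3.1, a subsequence converges to a solution $\mu$ of the linear equation with drift $\beta$ and potential $f_R$.

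Since $(e^{-f_R},e^{-f_R})$ is a step pair, Lemma 2.2 shows that $J$ preserves any bound of the form $Me^{-f_R}$. A transport step multiplies $M$ by at most $e^{C_Rh}$. Hence $\mu_h\le C_R$.

By (2.1) and (3.4), the flux $G_h=A_h(\nabla\mu_h+\mu_h\nabla f_R)$ satisfies $\iint|G_h|^2/\mu_h\le C$, with $C$ independent of $R$. Therefore $\|G_h\|_{L^1}\le C$ and $\|G_h\|_{L^2}\le C_R$. In the limit, $\mu$ is bounded, and $G=A(\nabla\mu+\mu\nabla f_R)$ lies in $L^2$ with $\|G\|_{L^1}\le C$.

*Step 2: cutoff.* Since $f_R=f$ near the support of $\zeta_R$,
$$r:=\mathcal R(\zeta_R\mu)=\mu\,(\beta\cdot\nabla\zeta_R-L^*\zeta_R)-2G\cdot\nabla\zeta_R.$$
The bracket is uniformly bounded and vanishes on $B_R$. The moment bound gives $\|r\|_{L^1}\le C/R$. Fix $R$ so large that this is small and $\zeta_R\rho_0=\rho_0$.

*Step 3: mollification.* The function $v=e^f\zeta_R\mu$ is nonnegative, bounded and compactly supported, and $A\nabla v\in L^2$. For this $v$, the right side of (4.2) equals $e^fr$.

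Let $v_\tau=v*\eta_\tau$ be a spatial mollification. Because $v$ is bounded and (4.1) holds, the commutator lemma [DL, Lemma II.1] gives
$$\operatorname{div}(\beta v_\tau)-\operatorname{div}(\beta v)*\eta_\tau\to0\quad\text{in }L^1_{t,x}.$$
The constant-coefficient terms of (4.2) commute with mollification. The last two terms converge in $L^1$, because $A\nabla v_\tau\to A\nabla v$ and $v_\tau\to v$ in $L^1$. Hence $\mathcal R(e^{-f}v_\tau)\to r$ and $e^{-f}v_\tau(0)\to\rho_0$ in $L^1$.

Finally, the equation shows that $v_\tau\in W^{1,1}(0,T;C^j)$ for every $j$. Extend $v_\tau$ constantly outside $[0,T]$ and mollify in time to obtain $w$. ∎

**Proposition 4.2.** In Proposition 3.1(c), assume also (4.1). Then $\rho\in C([0,T];L^1)$ and (1.2) holds. The limit depends only on $\beta$ and $\rho_0$.

*Proof.* Fix $\varepsilon$ and take $\sigma$ from Lemma 4.1. Constants and error terms may depend on $\sigma$. Write $\sigma=e^{u-f}$. Then $u$ is smooth, and its derivatives of positive order are bounded. Moreover
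$$\sigma\in C^1,\qquad0<\sigma\le Ce^{-\langle x\rangle},\qquad|\nabla\sigma|\le C\langle x\rangle\sigma.$$

*Consistency.* For small $h$, the function $q+hu(t)$ is uniformly convex. Thus $(\hat\sigma(t),\sigma(t))$ is a step pair, where
$$\hat\sigma(t)=(\mathrm{id}+hA_h\nabla u(t))_\#\sigma(t).$$
Consider the density of $(\mathrm{id}+sA'\nabla u(t))_\#\sigma(t)$, for small $s$ and $A'$ near $A$. By the Jacobian formula, its $s$-derivative is continuous in $(s,A',t,x)$ and bounded by $C\langle x\rangle e^{-\langle x\rangle}$. At $(s,A')=(0,A)$ this derivative equals $-\operatorname{div}(\sigma A\nabla u)=-L\sigma$. Hence
$$\sup_t\|\hat\sigma-\sigma+hL\sigma\|_1=o(h). \tag{4.3}$$

*Stability.* Choose $\ell\in C_c^\infty([0,T]\times\mathbb R^d)$ with $\sup_t\|\ell-L\sigma\|_1\le\varepsilon$. On $[t_n,t_{n+1}]$ let $g=\sigma-(t-t_n)\ell$. For small $h$ we have $g\ge\sigma/2$. Also
$$\partial_tg+\beta_h\cdot\nabla g=\mathcal R\sigma+(L\sigma-\ell)+(\beta_h-\beta)\cdot\nabla\sigma-(t-t_n)(\partial_t\ell+\beta_h\cdot\nabla\ell).$$
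On $\{\rho_h^\dagger>g\}$ we have $|\nabla\sigma|\le C\langle x\rangle\rho_h^\dagger$. This is why we use positive parts: the fields need not converge where $\rho$ vanishes.

Put $e_n=\int(\rho_h^n-\sigma(t_n))_+$. Lemma 2.2, (4.3) and Lemma 2.3 give
$$\begin{aligned}
e_{n+1}&\le\int(\tilde\rho_h^{n+1}-g(t_{n+1}))_++h\varepsilon+o(h)\\
&\le e_n+\int_{t_n}^{t_{n+1}}\!\!\int\big(|\mathcal R\sigma|+C\langle x\rangle|\beta_h-\beta|\rho_h^\dagger\big)+2h\varepsilon+o(h),
\end{aligned}$$
uniformly in $n$. Summing and using (3.3),
$$\limsup_h\max_ne_n\le(1+2T)\varepsilon.$$
Lemma 2.3 with $g=\sigma$ extends this bound to all three interpolants, at a cost $O(h)$.

Integrating $\mathcal R\sigma$ shows that $|\int\sigma(t)-1|\le\varepsilon$. Since $|a|=2a_+-a$,
$$\limsup_h\sup_t\|\rho_h^\bullet(t)-\sigma(t)\|_1\le(3+4T)\varepsilon.$$
By weak lower semicontinuity, $\sup_t\|\rho(t)-\sigma(t)\|_1$ obeys the same bound. As $\varepsilon$ is arbitrary, the convergence is uniform in $L^1$, and $\rho$ is $L^1$-continuous. Proposition 3.1(a) allows us to insert the weight $\langle x\rangle^2$.

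The function $\sigma$ does not depend on the subsequence or on $\beta_h$, so neither does $\rho$. ∎

**Proof of Theorem 1.** Apply Proposition 3.1 with $\beta_h^n=b[\rho_h^n]$, and put $\beta(t)=b[\rho(t)]$. Since $\rho_h^n\to\rho(t)$ in $W_2$ when $t_n\to t$, condition (B1) and dominated convergence give (3.2). Hence $\rho$ solves (1.1). Under (B2), the field $\beta$ satisfies (4.1), and Proposition 4.2 gives the remaining assertions. ∎

## 5. Singular kernels

Assume (K), which implies (F). Let $\mathcal P_M=\{\mu\in\mathcal P:\mu\le M\omega\}$. For $\mu\in\mathcal P_M$, the marginal $\Pi_\#\mu$ has density at most $CM$.

### 5.1 Kernel estimates

For $0<r\le1$ put
$$U_r(z)=|z|^{1-k}\mathbf 1_{|z|<r},\qquad V_r(z)=1+|z|^{-k}\mathbf 1_{|z|\ge r}.$$
If $|z|\le|z'|$, then $|K_0(z)-K_0(z')|$ is bounded both by $C|z|^{1-k}$ and by $C|z-z'||z|^{-k}$. Therefore
$$|K(z)-K(z')|\le C\big(U_r(z)+U_r(z')\big)+C|z-z'|\big(V_r(z)+V_r(z')\big). \tag{5.1}$$
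Against a bounded probability density on $\mathbb R^k$, any translate of $U_r$ has integral at most $Cr$. Any translate of $V_r$ has integral at most $C(1+|\log r|)$.

It follows that $\mathcal K\mu$ is bounded and log-Lipschitz, uniformly on $\mathcal P_M$. It also follows that
$$\|\mathcal K\mu-\mathcal K\nu\|_\infty\le C_M\big(r+r^{-k}W_1(\mu,\nu)\big)\qquad(\mu,\nu\in\mathcal P_M). \tag{5.2}$$
The Fourier transform of $\nabla K_0$ is bounded, so $\|\nabla(K_0*\Pi_\#\mu)\|_{L^2(\mathbb R^k)}\le C_M$. Thus $b[\mu]$ is admissible, with $\Lambda$ and local Sobolev bounds that are uniform on $\mathcal P_M$.

### 5.2 Barriers

**Lemma 5.1.** Let $p\ge0$, and let $\mu\in\mathcal P$ satisfy $\mu\le M\langle x\rangle^{-p}$. There are $h_0$ and $C$, depending only on $p,f,A$, such that
$$J\mu\le Me^{Ch}\langle x\rangle^{-p}\qquad(h\le h_0).$$
For the flow of a $\Lambda$-admissible field, $(\Phi_s)_\#\mu\le Me^{p\Lambda s}\langle x\rangle^{-p}$.

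*Proof.* Let $\nu=\langle x\rangle^{-p}$. The Hessian of $\log\nu+f$ is bounded. For small $h$, the map $S=\mathrm{id}+hA_h\nabla(\log\nu+f)$ is therefore a diffeomorphism, and $(S_\#\nu,\nu)$ is a step pair. Since $|S(y)-y|\le Ch\langle y\rangle$ and $|DS-I|\le Ch$,
$$(S_\#\nu)(S(y))=\frac{\nu(y)}{\det DS(y)}\ge e^{-Ch}\nu(S(y)).$$
Hence $\mu\le Me^{Ch}S_\#\nu$, and Lemma 2.2 gives the first claim. The second follows from $|\partial_s\log\langle\Phi_s\rangle|\le\Lambda$. ∎

By induction, every iterate lies in some $\mathcal P_M$. So the scheme is well defined for $h\le h_0$.

### 5.3 Representation and uniqueness

Let $\beta(t,\cdot)$ be divergence free, log-Lipschitz and of linear growth, uniformly in $t$. Put $a=\beta-A\nabla f$, and consider
$$dX_t=a(t,X_t)\,dt+\sqrt{2A}\,d\mathsf W_t,\qquad X_0\sim\rho_0,$$
where $\mathsf W$ is a Brownian motion. For each path of $\mathsf W$, this is an ODE for $X-\sqrt{2A}\,\mathsf W$. It has a unique flow of homeomorphisms by Osgood's theorem.

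We use the superposition principle [Tr, Theorem 2.5]. It states that a narrowly continuous probability solution of a Fokker–Planck equation, against which the coefficients are integrable, is the family of marginals of a solution of the martingale problem. Hence a weak solution of $\mathcal R\rho=0$ with bounded first moments is the law of $X_t$.

Liouville's formula, which extends to log-Lipschitz $\beta$ by mollification, then gives
$$\rho(t,x)=\mathbb E\Big[\rho_0(Y_0)\exp\int_0^tA:D^2f(Y_s)\,ds\Big], \tag{5.3}$$
where
$$Y_s=x-\int_s^ta(r,Y_r)\,dr-\sqrt{2A}\,(\mathsf W_t-\mathsf W_s).$$
The exponential lies between two positive constants. By Gronwall's lemma, $\langle x\rangle\le C(1+\sup_{[0,T]}|\mathsf W|)\langle Y_0\rangle$. Consequently
$$\mathbb E\,\omega(Y_0)\le C\omega(x), \tag{5.4}$$
where $C$ depends on $\beta$ only through its linear growth constant.

We prove uniqueness by the standard log-Lipschitz coupling argument; compare [Lo, Fo]. Given two $\omega$-bounded solutions, build their processes $X,X'$ with the same initial point and noise. Put $D(t)=\mathbb E|X_t-X'_t|$, and let $(\bar X,\bar X')$ be an independent copy of $(X,X')$.

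Apply (5.1) with $z=\Pi(X-\bar X)$ and $z'=\Pi(X'-\bar X')$, using $|z-z'|\le|X-X'|+|\bar X-\bar X'|$. Condition on $(X,X')$ for the first summand and on $(\bar X,\bar X')$ for the second. This gives
$$D(t)\le C\int_0^t\inf_{0<r\le1}\big(r+D(s)(1+|\log r|)\big)\,ds.$$
Choose $r=\min(D(s),1)$ when $D(s)>0$. Osgood's lemma gives $D=0$.

### 5.4 Convergence

Let $\rho$ be an $\omega$-bounded solution, and put $\Gamma=1+\sup_t\|\mathcal K\rho(t)\|_\infty$. Let $n_h$ be the first $n<N$ with $\|\mathcal K\rho_h^n\|_\infty>\Gamma$. Set $n_h=N$ if there is none.

Consider the frozen scheme with fields $b[\rho_h^n]$ for $n<n_h$, and $0$ afterwards. These fields are $\Lambda$-admissible for a fixed $\Lambda$. By Lemma 5.1, its interpolants lie in a fixed $\mathcal P_M$.

From any sequence $h\to0$, extract a subsequence along which $t_{n_h}\to\tau$ and the frozen scheme converges to a curve $\bar\rho$ in $\mathcal P_M$. By (5.2), condition (3.2) holds with $\beta=\mathbf 1_{t<\tau}\,b[\bar\rho(t)]$. Thus $\bar\rho$ solves (1.1) on $[0,\tau]$, and by uniqueness it equals $\rho$ there.

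By (5.2) again, $\mathcal K\rho_h^{n_h}\to\mathcal K\rho(\tau)$ uniformly. The limit has norm at most $\Gamma-1$, so eventually $n_h=N$. The frozen scheme is then the original one, and Proposition 4.2 gives (1.2). Since the initial sequence was arbitrary, the whole family converges.

### 5.5 Existence

If $\|\mathcal K\rho_h^n\|_\infty$ is bounded uniformly in $h$ and $n$, then Lemma 5.1, Proposition 3.1 and (5.2) produce an $\omega$-bounded solution. Such a bound is available in three situations.

- Suppose $\rho_0\in\mathcal P_M$ and $T$ is small. Lemma 5.1, with the constant $\Lambda$ belonging to $\mathcal P_{2M}$, keeps the iterates in $\mathcal P_{2M}$.
- If $K_0=0$, then $\|\mathcal K\mu\|_\infty\le\|K\|_\infty$.
- If $k=d$, then $\|\mathcal K\mu\|_\infty\le C(1+\|\mu\|_\infty)$. Lemma 5.1 with $p=0$ bounds $\|\rho_h^n\|_\infty$ independently of the fields.

For Vlasov–Poisson–Fokker–Planck we use Bouchut's theorem [Bo]. If $0\le\rho_0\in L^1\cap L^\infty(\mathbb R^6)$ has a finite velocity moment of some order greater than $6$, then, for either sign, there is a global solution $0\le\rho\in C([0,\infty);L^1)$ whose field $E$ is bounded on $[0,T]\times\mathbb R^3$ for every $T$. The hypothesis holds because $m>12$.

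It remains to show that this solution is $\omega$-bounded. Mollify $E$ in space to get $E^\varepsilon$, and let $\rho^\varepsilon$ be the solution (5.3) of the linear equation with that field. By (5.4), $\rho^\varepsilon\le C\omega$ uniformly in $\varepsilon$.

The field-free semigroup $P_t$ has an explicit Gaussian kernel, which gives $\|P_t\operatorname{div}_v\|_{L^1\to L^1}\le Ct^{-1/2}$ on $(0,T]$. By Duhamel's formula,
$$\|\rho^\varepsilon(t)-\rho(t)\|_1\le C\int_0^t(t-s)^{-1/2}\big(\|\rho^\varepsilon-\rho\|_1+\|(E^\varepsilon-E)\rho\|_1\big)(s)\,ds.$$
The last norm is bounded and tends to zero for a.e. $s$. The singular Gronwall lemma gives $\rho^\varepsilon\to\rho$, so $\rho\le C\omega$. This completes the proof of Theorem 2. ∎

## 6. The rate

Assume the hypotheses of Theorem 3. Set
$$(\theta,\delta)=(\tfrac12,h^{1/2})\ \text{ in case (a)},\qquad(\theta,\delta)=(\tfrac14,h)\ \text{ in case (b)}.$$
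Since $\rho_0\le C\omega$, the hypothesis of (b) implies that of (a).

**Lemma 6.1 (regularity).** We have $\rho(t)\in C^4$. Uniformly on $[0,T]$, $|D^j\rho|\le C\omega$ and $|D^j\mathcal K\rho|\le C$ for $j\le4$. Moreover
$$|D^j\rho|\le C\rho^{1-j\theta}\omega^{j\theta}\qquad(j\theta\le1). \tag{6.1}$$

*Proof.* We apply to (5.3) the classical Hölder bootstrap for the planar Euler equation. Put
$$\|g\|_{j,\alpha}=\sup_x\omega(x)^{-1}\|g\|_{C^{j,\alpha}(B_1(x))}.$$
The noise cancels in differences. Hence the modulus of continuity and the derivatives of $x\mapsto Y_s$ satisfy the usual ODE estimates, with deterministic constants.

Since $a$ is log-Lipschitz, there is $\alpha\in(0,1)$ such that $|Y_s(x)-Y_s(x')|\le C|x-x'|^\alpha$ for $|x-x'|\le2$. Then (5.3) and (5.4) give $\|\rho(t)\|_{0,\alpha}\le C$.

Suppose $\|\rho(t)\|_{j,\alpha}\le C$ for some $j\le3$. The local $C^{j,\alpha}$ norms of $\Pi_\#\rho(t)$ are then bounded and integrable over $\mathbb R^k$. The Schauder estimate for $K_0$, together with $K_1\in W^{1,\infty}$, bounds $\mathcal K\rho(t)$ in $C^{j+1,\alpha}$. Hence $DY_s$ is bounded in $C^{j,\alpha}$. If $j\le2$, then (5.3) and (5.4) give $\|\rho(t)\|_{j+1,\alpha}\le C$.

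By induction, $\mathcal K\rho$ is bounded in $C^{4,\alpha}$ and $DY_s$ is bounded in $C^{3,\alpha}$. Differentiating (5.3), for $j\le4$,
$$|D^j\rho(t,x)|\le C\sum_{i\le j}\mathbb E\,|D^i\rho_0|(Y_0)\le C\omega(x).$$

In case (b), the sum is at most $C\,\mathbb E[(\rho_0^{1-j/4}\omega^{j/4})(Y_0)]$. Hölder's inequality, (5.4) and the bound $\mathbb E\rho_0(Y_0)\le C\rho(t,x)$ give (6.1).

In case (a), only $j=1$ needs proof, and this is Glaeser's inequality. For bounded $r\geq0$, Taylor's formula gives $0\le\rho-r|\nabla\rho|+Cr^2\omega$. Take $r=(\rho/\omega)^{1/2}$ where $\rho>0$. Where $\rho=0$, also $\nabla\rho=0$. ∎

We compare the scheme with $\sigma(t)=\rho(t)+\delta\omega$. The added background makes the inverse JKO step available even where $\rho$ vanishes.

**Lemma 6.2 (consistency).** For small $h$ and every $t$, there is a step pair $(\hat\sigma(t),\sigma(t))$ with
$$\|\hat\sigma-\sigma+hL\rho\|_1\le Ch\delta.$$

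*Proof.* Let $\kappa=1+(\omega/\sigma)^\theta$. Since $\delta\omega\le\sigma\le C\omega$, Lemma 6.1 gives, in both cases,
$$\kappa\le2h^{-1/4},\qquad|D^j\sigma|\le C\sigma\kappa^j\quad(j\le4),\qquad h\sigma\kappa^4\le C\delta\omega. \tag{6.2}$$
In particular $|D^j\log\sigma|\le C\kappa^j$ for $1\le j\le4$. The field $\xi=A_h\nabla(\log\sigma+f)$ therefore satisfies
$$|\xi|\le C\kappa\langle x\rangle,\qquad|D^j\xi|\le C\kappa^{j+1}\quad(1\le j\le3).$$

Because $h\kappa^2\le4h^{1/2}$, the function $q+h(\log\sigma+f)$ is convex for small $h$. For the same reason, $S_s=\mathrm{id}+s\xi$ is a diffeomorphism for $0\le s\le h$, and $Q=(DS_s)^{-1}$ satisfies
$$|Q|\le C,\qquad|DQ|\le Ch\kappa^3\le C\kappa,\qquad|D^2Q|\le C(h\kappa^4+h^2\kappa^6)\le C\kappa^2.$$

Put $\hat\sigma=(S_h)_\#\sigma$, and note that $\operatorname{div}(\sigma\xi)=L_h\sigma$. For $\varphi\in C_c^\infty$, Taylor's formula gives, with summation over repeated indices,
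$$\int\varphi\,(\hat\sigma-\sigma+hL_h\sigma)=\int_0^h(h-s)\int(\partial_{ij}\varphi)(S_s)\,\xi_i\xi_j\,\sigma\,dy\,ds.$$
Use $(\partial_i\varphi)\circ S_s=Q_{li}\,\partial_l(\varphi\circ S_s)$ and integrate by parts twice. The inner integral becomes
$$\int\varphi(S_s)\,\partial_p\Big(Q_{pj}\,\partial_l\big(Q_{li}\,\xi_i\xi_j\,\sigma\big)\Big)\,dy.$$
Each derivative costs at most a factor $C\kappa$. So this integral is bounded by $C\|\varphi\|_\infty\int\langle y\rangle^2\sigma\kappa^4$. By (6.2) and $m>d+2$,
$$\|\hat\sigma-\sigma+hL_h\sigma\|_1\le Ch\delta.$$
Finally, $\|L_h\sigma-L\rho\|_1\le C(h+\delta)\le C\delta$. ∎

**Proof of Theorem 3.** On $[t_n,t_{n+1}]$ put
$$g=\sigma-(t-t_n)L\rho,\qquad\beta=b[\rho_h^n],\qquad b=b[\rho(t)].$$
By the equation and Lemma 6.1, $|D^j\partial_t\rho|\le C\langle x\rangle\omega$ for $j\le2$. Hence $g$ is locally Lipschitz, and
$$|\nabla g|\le C\langle x\rangle\omega,\qquad|(\partial_t+b\cdot\nabla)L\rho|\le C\langle x\rangle^2\omega.$$
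Using (1.1),
$$\partial_tg+\beta\cdot\nabla g=(\beta-b)\cdot\nabla g+\delta\,b\cdot\nabla\omega-(t-t_n)(\partial_t+b\cdot\nabla)L\rho.$$
The last two terms have $L^1$ norm at most $C\delta$.

In the first term we integrate the singularity against the regular solution, as in the weak–strong estimate for Vlasov equations in [LS]. The marginal of $\langle x\rangle\omega$ is bounded and integrable, and $K\in L^1+L^\infty$. By Fubini's theorem,
$$\int|\beta-b||\nabla g|\le C\|\rho_h^n-\rho(t)\|_1\,\sup_y\int|K(\Pi x-\Pi y)|\,\langle x\rangle\omega(x)\,dx\le C\|\rho_h^n-\rho(t)\|_1.$$

Let $e_n=\|\rho_h^n-\sigma(t_n)\|_1$. Then $\|\rho_h^n-\rho(t)\|_1\le e_n+C\delta$. Lemma 2.3 gives, for $t\in[t_n,t_{n+1}]$,
$$\|(\Phi^n_{t-t_n})_\#\rho_h^n-g(t)\|_1\le(1+Ch)e_n+Ch\delta. \tag{6.3}$$
Lemma 6.2 says that $\|\hat\sigma(t_{n+1})-g(t_{n+1})\|_1\le Ch\delta$. By Lemma 2.2,
$$e_{n+1}\le\|\tilde\rho_h^{n+1}-\hat\sigma(t_{n+1})\|_1\le(1+Ch)e_n+Ch\delta.$$
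Since $e_0\le C\delta$, we get $e_n\le C\delta$ for all $n\le N$. Now $\|g-\rho\|_1\le C\delta$, and $\rho$ is Lipschitz in time with values in $L^1$. Together with (6.3), this proves (a) and (b) for all three interpolants.

*Optimality.* Take $d=1$, $A=1$, $f=0$ and $b=0$, and let $\rho_0$ be the standard Gaussian. Centred Gaussians with standard deviations $s$ and $s'$ form a step pair when $s=s'-hA_h/s'$. By Lemma 2.2, $\rho_h^n$ is therefore Gaussian, with variance $s_n^2\ge1$ satisfying
$$s_{n+1}^2-s_n^2-2h=2h^2-\frac{h^2(1+h)^2}{s_{n+1}^2}\in[h^2/2,\,2h^2]\qquad(h\le1/5).$$
At time $T$, the variance exceeds the exact value $1+2T$ by an amount between $Th/2$ and $2Th$. The $L^1$ error is thus at least $ch$ for some $c>0$. ∎

**Remark (Wasserstein rates).** By Section 5.4, both $\rho_h^\bullet$ and $\rho$ are at most $C\omega$. Splitting the integral at $|x|=\delta^{-1/(m-d)}$ gives
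$$\int|x|^p|\rho_h^\bullet-\rho|\le C\delta^{1-p/(m-d)}\qquad(p=1,2).$$
In case (b), the errors in $W_1$ and $W_2$ are therefore $O(h^{1-1/(m-d)})$ and $O(h^{1/2-1/(m-d)})$. I do not claim that these exponents, or the exponent in (a), are optimal.
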